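\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}

\title[Supersolvable matroids, star-coned graphs, and $h$-vectors]{Supersolvable matroids, star-coned graphs, and $h$-vectors of matroid complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured in 1977 that the $h$-vector of every matroid is a pure $\OO$-sequence. We prove the conjecture for all supersolvable matroids, and hence for the graphic matroids of all chordal graphs. The proof builds nested pure multicomplexes for all contractions of a matroid at once, and shows that such a family can be carried across a modular hyperplane. By a different construction we also prove the conjecture for star-coned graphs, a class that contains the biconed graphs and all simple bipartite graphs of radius two. The conjecture remains open for general graphic matroids.
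\end{abstract}

\maketitle

\section{Introduction}

The independent sets of a matroid form a simplicial complex, whose $h$-vector records how many independent sets there are of each size. For the graphic matroid $M(G)$ of a connected graph $G$ the independent sets are the forests, and the entries of the $h$-vector add up to the number of spanning trees.

Matroid complexes are Cohen--Macaulay, so by a theorem of Stanley \cite{Sta77} their $h$-vectors count the monomials of a multicomplex by degree. Stanley predicted that the multicomplex can be chosen with all its maximal monomials in a single degree.

\begin{conjecture}[\cite{Sta77}]
Every matroid $h$-vector is a pure $\OO$-sequence.
\end{conjecture}

Known cases include cographic matroids (Merino \cite{Mer}), lattice path matroids (Schweig \cite{Sch}), cotransversal matroids (Oh \cite{Oh13}), positroids (He, Lai and Oh \cite{HLO}), paving matroids (Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel-Flores \cite{MNRV}) and internally perfect matroids (Dall \cite{Dal}). The conjecture also holds in rank at most four \cite{HSZ,KS}, in corank two \cite{DKK}, and when the last nonzero entry of the $h$-vector is at most five \cite{CKV}.

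For graphs, one line of work starts from a small dominating set. Kook \cite{Koo} treated coned graphs, which are dominated by one vertex. Cranford, Dochtermann, Haithcock, Marsh, Oh and Truman \cite{CDH} treated biconed graphs, which are dominated by an edge, and asked about graphs with more coning vertices and about graphs of radius two. David, Lai, Oh and Wu \cite{DLOW} reached triconed graphs, which are dominated by a path on three vertices.

A second line of work uses the cycle systems of Corry, Dochtermann, McClain, Perkinson and Yi \cite{CDMPY}. These cover all graphs without a $K_{3,3}$ minor, but they exist only for regular matroids \cite{DHMOX}. Recently Oh \cite{Oh26} relaxed cycle systems to fibre systems. He recovered the triconed case, settled the Wagner and Petersen graphs, and found a graph of radius two whose breadth-first tree has no fibre system.

Our main result concerns the supersolvable matroids, which Stanley introduced in \cite{Sta72}.

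\begin{theorem}[Corollary \ref{cor:super}]
Stanley's conjecture holds for every supersolvable matroid. In particular it holds for the graphic matroid of every chordal graph.
\end{theorem}

No bound on the rank, the density or the size of a dominating set is needed, and neither is representability. The theorem covers interval graphs, split graphs and $k$-trees, as well as Dowling geometries, projective geometries and the matroids of fiber-type arrangements. For instance, the fourth power of a long path is chordal, contains $K_{3,3}$, and has no small dominating set.

The proof strengthens the conjecture so that it can be proved by induction on the rank. A \emph{nested family} for $M$ assigns to each flat $F$ a pure multicomplex realizing the $h$-vector of $M/F$, in such a way that larger flats receive smaller multicomplexes.

\begin{theorem}[Theorem \ref{thm:step}]
Let $H$ be a modular hyperplane of $M$. If $M|H$ has a nested family, then so does $M$.
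\end{theorem}

We then take up the questions of \cite{CDH}. Call a graph \emph{star-coned} if it has a vertex $0$ such that each connected component of the non-neighbors of $0$ is dominated by a single neighbor of $0$. Different components may use different neighbors, so the number of coning vertices is unbounded. Definition \ref{def:star} states our convention on parallel edges.

\begin{theorem}[Corollary \ref{cor:star}]
Stanley's conjecture holds for star-coned graphs. In particular it holds for every simple bipartite graph of radius two.
\end{theorem}

This contains the main theorem of \cite{CDH}. It does not contain that of \cite{DLOW}, since the $5$-cycle is triconed but not star-coned. We do not settle the conjecture for all graphs of radius two, let alone for all graphic matroids.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:nested} constructs nested families and proves the theorem on supersolvable matroids. Section \ref{sec:star} introduces the switched forests of a star-coned graph and counts them, and Section \ref{sec:multi} shows that they form a pure multicomplex. Section \ref{sec:examples} works out an example of each construction. Section \ref{sec:KS} compares switched forests with the approach of Klee and Samper, and Section \ref{sec:open} lists some questions.

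\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids}
We follow Oxley \cite{Oxl}. For a matroid $M$ on $E$ we write $r$ for the rank function, $\cl$ for the closure and $c(M)$ for the number of coloops. Loops and parallel elements are allowed. We abbreviate $A\cup\{e\}$ and $A\setminus\{e\}$ to $A+e$ and $A-e$.

A hyperplane $H$ is \emph{modular} if $r(X\cap H)=r(X)-1$ for every flat $X\not\subseteq H$. A matroid $M$ is \emph{supersolvable} if it has rank $0$, or if it has a modular hyperplane $H$ such that $M|H$ is supersolvable. Equivalently, its lattice of flats has a maximal chain of modular elements. A graph is \emph{chordal} if it has no induced cycle of length at least four, and this happens exactly when its graphic matroid is supersolvable \cite{Sta72}. There the modular hyperplanes in the chain come from repeatedly deleting a vertex whose neighbors form a clique.

\subsection{$h$-vectors}
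The $h$-vector of $M$ is the list of coefficients of
\begin{equation}\label{eq:h}
h(M;t)=\sum_{I\text{ independent}}t^{|I|}(1-t)^{r(M)-|I|}.
\end{equation}
Deleting a loop or contracting a coloop does not change this polynomial. We also use the standard fact (see \cite[Section 3]{KS}) that
\begin{equation}\label{eq:deg}
\deg h(M;t)=r(M)-c(M).
\end{equation}

\subsection{Multicomplexes and (pure) $\OO$-sequences}
A \emph{multicomplex} $\Delta$ is a finite nonempty set of monomials that is closed under division. It is \emph{pure} if its maximal monomials all have the same degree. The \emph{degree polynomial} of a set of monomials is the sum of $t^{\deg m}$ over its members $m$. A \emph{pure $\OO$-sequence} is the list of coefficients of the degree polynomial of a pure multicomplex.

\section{Modular hyperplanes and nested multicomplexes}\label{sec:nested}

\begin{definition}
A \emph{nested family} for $M$ consists of pure multicomplexes $\Delta_F$ in a common set of variables, one for each flat $F$, such that
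\begin{itemize}
\item $\Delta_F$ has degree polynomial $h(M/F;t)$, and
\item $\Delta_{F'}\subseteq\Delta_F$ whenever $F\subseteq F'$.
\end{itemize}
\end{definition}

Taking $F=\cl(\varnothing)$ shows that a matroid with a nested family satisfies Stanley's conjecture.

Fix a modular hyperplane $H$ of $M$. Put $N=M|H$, and label the elements of $D=E\setminus H$ as $0,1,\dots,k$. If $X\not\subseteq H$ is a flat, then comparing ranks gives
\begin{equation}\label{eq:mod}
X=\cl\big((X\cap H)+d\big)\qquad\text{for every }d\in X\cap D.
\end{equation}
Hence $r(X\cup I)=r((X\cap H)\cup I)+1$ for all $I\subseteq H$. So $M/X$ and $N/(X\cap H)$ have the same rank and the same independent subsets of $H$.

\subsection{States}

\begin{definition}
Let $F$ be a flat of $M$. A \emph{state} of $F$ is a set $S\subseteq D\setminus F$ that is independent in $M/F$, with one exception: when $F\subseteq H$, the set $\{0\}$ is not a state. The \emph{trace} of $S$ is the flat $\partial_FS=\cl(F\cup S)\cap H$ of $N$.
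\end{definition}

If $F\subseteq H$ and $d\in D$, then $\cl(F+d)\cap H=F$.

\begin{lemma}\label{lem:count}
For every flat $F$ of $M$,
\[
h(M/F;t)=\sum_{S\text{ a state of }F}t^{|S|}\,h(N/\partial_FS;t).
\]
\end{lemma}

\begin{proof}
In the sum \eqref{eq:h} for $M/F$, group the independent sets $I$ according to $S=I\cap D$. Suppose $F\cup S\not\subseteq H$. By the remark after \eqref{eq:mod}, the set $I\cap H$ runs over the independent sets of $N/\partial_FS$, and this matroid has rank $r(M/F)-|S|$. So the group contributes $t^{|S|}h(N/\partial_FS;t)$.

The only other case is $F\subseteq H$ and $S=\varnothing$, which contributes $(1-t)h(N/F;t)$. In that case the excluded set $\{0\}$ contributes $t\,h(N/F;t)$. The two add up to the term of the empty state.
\end{proof}

We now encode states as monomials in new variables $x_1,\dots,x_k$. The element $0$ has no variable of its own and must borrow one. Write $x^A=\prod_{a\in A}x_a$, and define
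\[
\mu_F(S)=\begin{cases}
x^S&\text{if }0\notin S,\\
x^{S-0}\,x_{\min(S-0)}&\text{if }0\in S\text{ and }F\subseteq H,\\
x^{S-0}\,x_{\min(F\cap D)}&\text{if }0\in S\text{ and }F\not\subseteq H.
\end{cases}
\]
In the third case $0\notin F$, so the borrowed variable exists. The monomial $\mu_F(S)$ has degree $|S|$ and determines $S$. Indeed, when $F\subseteq H$ we have $0\in S$ exactly if the monomial contains a square. When $F\not\subseteq H$ we have $0\in S$ exactly if it contains a variable indexed by $F\cap D$.

\begin{lemma}\label{lem:mono}
Let $F\subseteq F'$ be flats and let $S'$ be a state of $F'$. Every divisor of $\mu_{F'}(S')$ equals $\mu_F(S)$ for some state $S$ of $F$ with $\partial_FS\subseteq\partial_{F'}S'$.
\end{lemma}

\begin{proof}
It suffices to treat two operations separately: dividing by one variable, and passing to a smaller flat.

First let $F=F'$ and divide by one variable. If $\mu_F(S')$ is squarefree, then its variables correspond to the elements of $S'$, and the quotient encodes a subset of $S'$. Otherwise $F\subseteq H$ and $0\in S'$. Put $p=\min(S'-0)$. Dividing by $x_p$ gives $\mu_F(S'-0)$, and dividing by any other $x_s$ gives $\mu_F(S'-s)$.

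Next let $F\subseteq F'$ and consider $\mu_{F'}(S')$ itself. If $0\notin S'$ or $F'\subseteq H$, we can take $S=S'$. Otherwise let $p=\min(F'\cap D)$. If $p\in F$, then $p=\min(F\cap D)$, and again $S=S'$ works. If $p\notin F$, take $S=(S'-0)+p$. The set $S'-0$ is independent in $M/F'$, hence in $M/(F+p)$, so $S$ is a state of $F$. Moreover $\mu_F(S)=x^S=\mu_{F'}(S')$ and $F\cup S\subseteq F'\cup S'$.
\end{proof}

\subsection{Crossing a modular hyperplane}

Suppose that $N$ has a nested family $(\Lambda_Y)$, in variables other than $x_1,\dots,x_k$. For each flat $F$ of $M$ define
\begin{equation}\label{eq:Delta}
\Delta_F=\bigcup_{S\text{ a state of }F}\mu_F(S)\cdot\Lambda_{\partial_FS}.
\end{equation}

\begin{lemma}\label{lem:nested}
Each $\Delta_F$ is a multicomplex with degree polynomial $h(M/F;t)$, and $\Delta_{F'}\subseteq\Delta_F$ whenever $F\subseteq F'$.
\end{lemma}

\begin{proof}
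The union \eqref{eq:Delta} is disjoint, so Lemma \ref{lem:count} gives the degree polynomial. Let $F\subseteq F'$, and consider a divisor of an element of $\mu_{F'}(S')\cdot\Lambda_{\partial_{F'}S'}$. By Lemma \ref{lem:mono} it has the form $\mu_F(S)u$ with $u\in\Lambda_{\partial_{F'}S'}\subseteq\Lambda_{\partial_FS}$. So it lies in $\Delta_F$. This proves the inclusion, and for $F=F'$ it proves closure under division.
\end{proof}

\begin{lemma}\label{lem:nestedpure}
Each $\Delta_F$ is pure.
\end{lemma}

\begin{proof}
Let $\mu_F(S)u$ be maximal in $\Delta_F$. Put $X=\cl(F\cup S)$ and $Y=X\cap H$. Then $u$ is maximal in $\Lambda_Y$, so $\deg u=r(N/Y)-c(N/Y)$ by \eqref{eq:deg}.

Suppose $X\subseteq H$, so that $F\subseteq H$ and $S=\varnothing$. If $k\geq1$, then $x_1u\in\Delta_F$, against maximality. If $k=0$, then $\Delta_F=\Lambda_F$ is pure. So we may assume $X\not\subseteq H$. Then
\[
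\deg\big(\mu_F(S)u\big)=r(M/F)-c(N/Y).
\]
By \eqref{eq:deg}, no monomial of $\Delta_F$ has degree above $r(M/F)-c(M/F)$. It therefore suffices to show that every coloop $e$ of $N/Y$ is a coloop of $M/F$.

We have $Y\subseteq H-e$ and $r(H-e)=r(M)-2$. By \eqref{eq:mod}, the flat $Z=\cl(X\cup(H-e))$ is a hyperplane of $M$. If $D\subseteq Z$, then $E-e\subseteq Z$, so $e$ is a coloop of $M$ and we are done. Suppose instead that there is some $d\in D\setminus Z$. We use the following observation.
\begin{itemize}
\item[$(*)$] A flat $X'$ that contains $d$ and some $d'\in D\cap Z$ also contains $e$.
\end{itemize}
Otherwise $X'\cap H\subseteq Z$, and \eqref{eq:mod} would give $X'=\cl((X'\cap H)+d')\subseteq Z$, although $d\notin Z$.

As $d\notin X$, the set $S+d$ is a state of $F$. Its trace has rank $r(Y)+1$ and contains $e$ by $(*)$, so the trace is $Y'=\cl(Y+e)$. Since $e$ is a coloop of $N/Y$, the multicomplexes $\Lambda_{Y'}\subseteq\Lambda_Y$ have the same degree polynomial and are therefore equal. Thus $\mu_F(S+d)u\in\Delta_F$. By the definition of $\mu_F$, this is a proper multiple of $\mu_F(S)u$ except possibly when $F\subseteq H$ and $0\in S$.

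In that remaining case $S$ contains a second element $s$. By $(*)$, the element $e$ lies in both $\cl(F+d+0)$ and $\cl(F+d+s)$. Since $\{0,s,d\}$ is independent in $M/F$, these two flats meet in $\cl(F+d)$. Hence $e\in\cl(F+d)\cap H=F\subseteq Y$. This is impossible, because $e$ is an element of $N/Y$.
\end{proof}

Lemmas \ref{lem:nested} and \ref{lem:nestedpure} together give the induction step.

\begin{theorem}\label{thm:step}
If $H$ is a modular hyperplane of $M$ and $M|H$ has a nested family, then \eqref{eq:Delta} is a nested family for $M$.
\end{theorem}

A matroid of rank $0$ has a single flat, to which we assign the multicomplex $\{1\}$. Induction on the rank now proves our main result.

\begin{corollary}\label{cor:super}
Every supersolvable matroid has a nested family. In particular, Stanley's conjecture holds for supersolvable matroids and for the graphic matroids of chordal graphs.
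\end{corollary}

The induction can also start from other matroids.

\begin{corollary}
Let $E_0\subset E_1\subset\dots\subset E_n=E$, where each $E_{i-1}$ is a modular hyperplane of $M|E_i$. If $M|E_0$ is paving, then $M$ satisfies Stanley's conjecture.
\end{corollary}

\begin{proof}
We show that a paving matroid $P$ of corank $g$ has a nested family. Contractions of $P$ are paving, so they satisfy Stanley's conjecture by \cite{MNRV}. For each flat $F$ choose any pure multicomplex $\Delta_F$ realizing $h(P/F;t)$, using a fixed set of $g$ variables.

Let $F\subsetneq F'$ and $j=r(P/F)$. The monomials of $\Delta_{F'}$ have degree less than $j$, which settles the case $j=1$. If $j\geq2$, then $F$ is independent, $P/F$ has corank $g$, and all sets of size less than $j$ are independent in $P/F$. Hence $h_i(P/F)=\binom{g+i-1}{i}$ for $i<j$, and $\Delta_F$ contains every monomial of degree less than $j$.
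\end{proof}

\section{Star-coned graphs and switched forests}\label{sec:star}

\begin{definition}\label{def:star}
Let $G$ be a loopless graph with a vertex $0$. Call the neighbors of $0$ \emph{hubs} and the remaining vertices other than $0$ \emph{children}, and denote these sets by $U$ and $W$. The graph is \emph{star-coned} if there is a map $\alpha\colon W\to U$, constant on the components of $G[W]$, such that each child $w$ is adjacent to $\alpha(w)$. The edges $0u$ and $w\alpha(w)$ then form a spanning tree $T_0$. We allow parallel edges, provided that none is parallel to an edge of $T_0$.
\end{definition}

A biconed graph with coning vertices $0$ and $\overline 0$ is star-coned, with $\alpha$ constantly equal to $\overline0$. In a bipartite graph of radius two, the vertices at distance two from a center form an independent set, so any choice of parents $\alpha$ will do.

Following \cite{CDH,Oh26}, we call the edges outside $T_0$ \emph{red} and use them as variables. A red edge is a \emph{bar} if it joins two hubs, an \emph{inner edge} if it joins two children, and a \emph{port} if it joins a child to a hub. The multicomplex will be defined by forbidding certain walks in an auxiliary network.

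\subsection{Networks}

A \emph{network} is a loopless multigraph $\Gamma$ with a root $0$ and a set of pairwise nonadjacent vertices, different from $0$, called \emph{switches}. All other vertices different from $0$ are \emph{ordinary}. Edges at $0$ are \emph{ground edges}, and the other edges are \emph{wires}. Each switch has exactly one ground edge. At most one of its wires is designated as its \emph{link}. Its remaining wires are its \emph{ports}, and there is at least one of these. A \emph{setting} marks one port at each switch.

Given a setting, a walk is \emph{legal} if it meets $0$ only at its ends, never uses an edge twice in succession, and passes through each switch along one of the following pairs of edges:
\begin{itemize}
\item two ports;
\item the link and the marked port;
\item the ground edge and an unmarked port.
\end{itemize}
Such restrictions are familiar from train tracks. The reverse of a legal walk is legal. A \emph{short circuit} is a legal walk of positive length from $0$ to $0$, or a closed walk of positive length that avoids $0$ and is legal when read cyclically. Let $s(\Gamma)$ be the number of settings without a short circuit.

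A \emph{resolution} of $\Gamma$ makes one of two choices at each switch with $p$ ports. It deletes the ground edge, with weight $1$, or it keeps the ground edge and deletes the link if there is one, with weight $p-1$. Weights multiply over the switches. Let $f(\Gamma)$ be the total weight of the resolutions that are forests.

\begin{lemma}\label{lem:switch}
For every network, $s(\Gamma)=f(\Gamma)$.
\end{lemma}

\begin{proof}
We use induction on the number of wires plus the number of switches, peeling off leaves in the manner of a burning algorithm. If an ordinary vertex has two ground edges, both numbers are $0$, so assume this does not happen. If there are no wires, both numbers are $1$. A switch with only one wire admits no legal passage, and its only resolution of nonzero weight deletes its ground edge. We may then delete that edge and make the vertex ordinary. So assume that every switch has at least two wires.

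Suppose that some ordinary vertex $y$ has exactly one wire $e$, with other end $x$. If $x$ is ordinary, delete $y$, and give $x$ a new ground edge if $y$ had one. Neither number changes. If $x$ is a switch with $p$ ports, there are four cases.

\emph{(a) The wire $e$ is the link and $y$ has no ground edge.} Deleting $y$ changes neither number.

\emph{(b) The wire $e$ is the link and $y$ has a ground edge.} Form $\Gamma_1$ by deleting $y$ and making $x$ ordinary. In each of the $p$ settings of $x$, every port of $x$ has exactly one legal continuation to $0$, either directly or through $y$. Hence $s(\Gamma)=p\,s(\Gamma_1)$. Both resolutions of $x$ join it to $0$ by a single route, so $f(\Gamma)=(1+(p-1))f(\Gamma_1)$.

\emph{(c) The wire $e$ is a port and $y$ has no ground edge.} Form $\Gamma_1$ by deleting $y$ and the link of $x$, and making $x$ ordinary. If $p\geq2$, form $\Gamma_2$ by deleting only $y$. When $e$ is marked, no short circuit can use the link, and the ground edge can be followed by any remaining port. So these settings contribute $s(\Gamma_1)$, and the others contribute $s(\Gamma_2)$. Writing the weight $p-1$ as $1+(p-2)$ gives $f(\Gamma)=f(\Gamma_1)+f(\Gamma_2)$. If $p=1$ the terms with $\Gamma_2$ are absent, and $f(\Gamma)=f(\Gamma_1)$ because $x$ and $y$ form a pendant path.

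\emph{(d) The wire $e$ is a port and $y$ has a ground edge.} Form $\Gamma_1$ by deleting $y$ and making $x$ ordinary. A resolution that keeps the ground edge of $x$ contains a cycle, so $f(\Gamma)=f(\Gamma_1)$. A setting in which $e$ is unmarked has the short circuit $0,x,y,0$. So let $e$ be marked. Every short circuit of $\Gamma$ gives one of $\Gamma_1$.

Conversely, consider a short circuit of $\Gamma_1$ that visits $x$. Cut it at its visits to $x$ and $0$, and take a piece that is not just the ground edge of $x$. Extend this piece by that ground edge at each end lying at $x$. The result lifts to a short circuit of $\Gamma$, since every wire of $x$ other than $e$ has a legal continuation to $0$. Hence $s(\Gamma)=s(\Gamma_1)$.

It remains to treat networks in which every vertex with a wire has at least two. In any setting, a legal walk along wires can then always be continued along a wire. Some directed wire eventually repeats, so $s(\Gamma)=0$.

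To compute $f(\Gamma)$, take a component $C$ of $\Gamma-0$ that contains a wire, and let $n$ be its number of vertices. It has at least $n$ wires. A resolution keeps a ground edge for each link that it deletes. So if $C$ has more than $n$ wires, every resolution has more than $n$ edges on $C+0$ and is not a forest. If $C$ has exactly $n$ wires, it is a cycle. Each switch on it then has no link or only one port, so the cycle survives in every resolution of nonzero weight. Thus $f(\Gamma)=0$.
\end{proof}

\subsection{Switched forests}

Let $G$ be star-coned and let $J$ be a forest of red edges. The inner edges of $J$ divide $W$ into connected sets, possibly singletons, which we call \emph{clumps}. A clump $K$ has $|K|-1$ inner edges and some number $p(K)$ of ports in $J$. All its vertices have the same parent $\alpha(K)$.

Consider a monomial $m=\prod_{e\in J}x_e^{\omega(e)}$ with support $J$. We say that $e$ carries $\omega(e)-1$ \emph{marks}. These play the role of the edge roots of \cite{Koo} and the excess weights of \cite{CDH}. We require that each bar carry at most one mark. We also require that each clump be of one of four types, according to the marks on its inner edges and ports:
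\begin{itemize}
\item \emph{plain}: no marks;
\item \emph{linked}: one mark, on an inner edge;
\item a \emph{switch}: one mark, on a port;
\item \emph{full}: two marks, either on the same port, or one on a port and one on an inner edge.
\end{itemize}

Such a monomial determines a network $\Gamma(m)$ with a setting. Its vertices are $0$, the hubs and the clumps, and its switches are the clumps of that type. Its wires are the bars and ports of $J$, together with a link from $K$ to $\alpha(K)$ for each clump $K$ that is not plain. There is a ground edge at each switch and at each full clump. Each marked bar also contributes a ground edge, at an endpoint fixed in advance.

\begin{definition}
A \emph{switched forest} of $G$ is a monomial $m$ as above such that $\Gamma(m)$ has no short circuit. We write $\F(G)$ for the set of switched forests.
\end{definition}

\begin{lemma}\label{lem:hilbert}
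For each red forest $J$, the switched forests with support $J$ have degree polynomial
\begin{equation}\label{eq:J}
\sum_{I}t^{|I|}(1-t)^{|U|+|W|-|I|},
\end{equation}
where $I$ runs over the forests of $G$ with $I\setminus T_0=J$. Consequently $\F(G)$ has degree polynomial $h(M(G);t)$.
\end{lemma}

\begin{proof}
A forest $I$ contains at most one edge from a clump $K$ to $\alpha(K)$, and there are $|K|$ choices for such an edge. Let $A$ be the set of clumps that have one. Let $\Gamma_A$ be the graph on the hubs and clumps whose edges are the bars and ports of $J$ and a link for each $K\in A$. Then $\Gamma_A$ must be a forest, and it has $|U|+|W|-|J|-|A|$ components. Each component $C$ is joined to $0$ by at most one edge of $I$. If $C$ contains $n_C$ hubs, it contributes the factor $(1-t)+n_Ct$. So \eqref{eq:J} equals
\[
t^{|J|}\sum_{A}\ \prod_{K\in A}|K|t\ \prod_{C}\big(1+(n_C-1)t\big),
\]
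summed over the sets $A$ for which $\Gamma_A$ is a forest.

A clump without ports is either isolated or a leaf of $\Gamma_A$. Its two possibilities combine into the factor $(1-t)+|K|t=1+(|K|-1)t$. For a component containing a hub, counting the edges of the tree $C$ gives
\[
n_C-1=\#\{\text{bars in }C\}+\sum_{K\in C}\big(\deg_{\Gamma_A}K-1\big).
\]
So we may read the factor $1+(n_C-1)t$ as a choice of at most one ground edge in $C$, placed at a bar or at a clump. Thus \eqref{eq:J} is $t^{|J|}$ times the total weight of all ways to add links and ground edges so that the result is a forest, with the following weights.
\[
\begin{array}{l|cccc}
&\text{neither}&\text{link only}&\text{ground only}&\text{both}\\\hline
\text{bar}&1&&t&\\
\text{clump with no ports}&1&(|K|-1)t&&\\
\text{clump with }p\geq1\text{ ports}&1&|K|t&(p-1)t&|K|pt^2
\end{array}
\]

Now count switched forests. A clump can be plain in one way, linked in $|K|-1$ ways, and full in $p+(|K|-1)p=|K|p$ ways. Fix all data except the marked ports of the switches. By Lemma \ref{lem:switch}, the number of ways to choose these ports is the weight of the resolutions that are forests. So each switch may be replaced by a link of weight $t$ or a ground edge of weight $(p-1)t$, and the absence of short circuits by the condition of being a forest. This reproduces the table. The last assertion follows by summing over $J$.
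\end{proof}

\section{A multicomplex of switched forests}\label{sec:multi}

\begin{lemma}\label{lem:multi}
The set $\F(G)$ is a multicomplex.
\end{lemma}

\begin{proof}
Let $m\in\F(G)$ and $m'=m/x_e$. The conditions on the support and on the marks clearly pass to $m'$. We show that a short circuit of $\Gamma(m')$ would give one of $\Gamma(m)$.

Suppose that $e$ carries a mark, or that $e$ is a bar or a port. Then $\Gamma(m')$ is a subgraph of $\Gamma(m)$, and its legal walks are legal in $\Gamma(m)$.

Otherwise $e$ is an unmarked inner edge, and its removal splits a clump $K$ into $K_1$ and $K_2$. If all marks of $K$ lie in one part, then identifying $K_1$ with $K_2$ is injective on edges and preserves legality. The only other possibility is that $K$ is full, $K_1$ is linked and $K_2$ is a switch. Now the identification merges the two links, and $K$ is ordinary. The image of a short circuit fails to be legal only where the two links are used in succession. At such a place they are preceded and followed by a port of $K_1$ and the marked port of $K_2$, in some order. Omitting the two links leaves a legal passage through $K$.
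\end{proof}

To prove purity, fix a switched forest $m$. A \emph{departure} from a vertex $x\neq0$ of $\Gamma(m)$ is a legal walk starting at $x$, whose first edge is the link or the marked port if $x$ is a switch. Call $x$ \emph{live} if some departure from $x$ reaches $0$, and \emph{dead} otherwise.

\begin{lemma}\label{lem:return}
If a departure from $x$ visits some vertex twice, then some departure from $x$ with the same first edge reaches $0$.
\end{lemma}

\begin{proof}
We may assume that the walk avoids $0$ and stops at its first repeated vertex $y$. It contains a cycle that leaves $y$ along $e_1$ and returns along $e_2\neq e_1$. This cycle is not a short circuit. So $y$ is a switch, and $e_1,e_2$ are its link and an unmarked port in some order.

If $e_2$ is the port, continue along the ground edge of $y$. If $e_1$ is the port, then $y\neq x$, and the walk first entered $y$ along another port $e_0$. If $e_0$ is unmarked, follow it by the ground edge. If $e_0$ is marked, follow it by the cycle traversed backwards and then by the ground edge.
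\end{proof}

\begin{lemma}\label{lem:pure}
The multicomplex $\F(G)$ is pure.
\end{lemma}

\begin{proof}
Let $m$ be maximal, with support $J$, and put $\Gamma=\Gamma(m)$. By \eqref{eq:deg} and Lemma \ref{lem:hilbert}, it suffices to prove that $\deg m\geq|U|+|W|-b$, where $b$ is the number of bridges of $G$.

\emph{Step 1: every switch is live.} Suppose a switch $K$ is dead, and put a second mark on its marked port. This makes $K$ ordinary and changes nothing else. A new short circuit would use a previously illegal passage at $K$. After reversal if necessary, it would leave $K$ along the link or the marked port, and then reach $0$ or return to $K$. Both are impossible, by Lemma \ref{lem:return}. This contradicts maximality.

\emph{Step 2: the dead vertices form components of $\Gamma$ that are trees.} An ordinary neighbor of a dead ordinary vertex $y$ is dead, and $y$ has no ground edge. Suppose $y$ is joined to a switch $K$ by an edge $e$. Then $e$ is not an unmarked port, so it is the link or the marked port. A departure from $K$ to $0$ either begins with $e$ or can be preceded by $e$. In both cases $y$ would be live. So dead vertices have only dead neighbors. Their components contain no switches, and hence no cycles.

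We will repeatedly use the following fact. Adding one edge from a dead component to a vertex outside it creates no short circuit, because a legal walk that enters the tree cannot turn around.

\emph{Step 3: a dead component $C$ contains no bars and no ports.} A bar in $C$ could be marked, and so could a port of a linked clump in $C$. Each of these moves only adds a ground edge. So neither configuration occurs.

Let $K\in C$ be a plain clump with a port. Suppose that $\alpha(K)\notin C$ or that $p(K)\geq2$. Then $K$ has a port $v$ such that the branch of $C$ beyond $v$ does not contain $\alpha(K)$. Mark $v$. A walk entering $K$ along the new link is forced into that branch, so no short circuit uses the link. Without the link we have only added a ground edge to $C$. This contradicts maximality.

So $p(K)=1$ and $\alpha(K)\in C$. The port of $K$ ends at a hub $u\neq\alpha(K)$. The path in $C$ from $u$ to $\alpha(K)$ contains a bar, a linked clump with a port, or a plain clump with two ports. We have excluded all three.

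\emph{Step 4: there are at most $b$ dead components.} By Step 3, a dead component $C$ is either a single plain clump without ports, or a hub together with some linked clumps without ports.

In the first case the clump has no inner edge, since such an edge could be marked. So it is a single child $w$. Any red edge at $w$ could be added to $J$. So there is none, and $w\alpha(w)$ is a bridge.

In the second case let $u$ be the hub. A red edge at $u$ leads outside $C$ and could be added to $J$, so there is none. Suppose that a child $w$ with $\alpha(w)=u$ is incident with a port $e$ of $G$, and let $K$ be its clump. If $K\in C$, then $e$ could be added to $J$. Otherwise $K$ is plain, and it has a port in $J$ by the first case.

At most one port of $K$ begins a legal walk from $K$ to $0$, since two would give a short circuit. Mark that port, or any port if there is none. The new link leads into $C$, so no short circuit uses it. A short circuit through the new ground edge would leave $K$ along an unmarked port, and then reach $0$ or return to $K$. Lemma \ref{lem:return}, applied in $\Gamma$, rules this out. This contradicts maximality. Hence no red edge leaves $\{u\}\cup\alpha^{-1}(u)$, and $0u$ is a bridge. Distinct dead components give distinct bridges.

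\emph{Step 5: the degree.} Assign to each live vertex the first edge of a departure that reaches $0$. Assign to each switch its ground edge as well. No edge is assigned twice, since two walks to $0$ that begin with the same edge in opposite directions splice into a short circuit. Each dead component has one edge fewer than it has vertices. So if there are $q$ clumps and $\sigma$ switches, then
\[
|E(\Gamma)|\geq|U|+q+\sigma-b.
\]
The forest $J$ has $|W|-q$ inner edges. Every other edge of $J$, and every mark, accounts for one edge of $\Gamma$, except that the mark of a switch accounts for two. Therefore
\[
\deg m=(|W|-q)+|E(\Gamma)|-\sigma\geq|U|+|W|-b.\qedhere
\]
\end{proof}

Lemmas \ref{lem:hilbert}, \ref{lem:multi} and \ref{lem:pure} combine as follows.

\begin{corollary}\label{cor:star}
If $G$ is star-coned, then $\F(G)$ is a pure multicomplex with degree polynomial $h(M(G);t)$. In particular, Stanley's conjecture holds for $M(G)$.
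\end{corollary}

\section{Worked Examples}\label{sec:examples}

We first build a chordal graph one vertex at a time. For the triangle on $1,2,3$, the construction \eqref{eq:Delta} assigns $\{1,x,x^2\}$ to the empty flat, $\{1,x\}$ to each edge, and $\{1\}$ to the whole triangle. Now add a vertex $4$ with edges $14,24,34$, in this order, and give the last two the variables $y$ and $z$. Some members of the resulting nested family for $K_4$ are as follows.
\[
\begin{array}{l|l|l}
\text{flat }F&\text{maximal monomials of }\Delta_F&h\text{-vector}\\\hline
\varnothing&x^2y,\ x^2z,\ xy^2,\ xz^2,\ xyz,\ y^2z&(1,3,6,6)\\
\{23\}&xy,\ xz,\ y^2,\ z^2&(1,3,4)\\
\{24\}\text{ or }\{34\}&x^2,\ xy,\ xz,\ yz&(1,3,4)\\
\{23,24,34\}&x,\ y&(1,2)
\end{array}
\]
Next add a vertex $5$ with edges $25,35,45$, and give the last two the variables $u$ and $v$. The multicomplex of the empty flat becomes
\[
\{1,u,v\}\,\Delta_\varnothing\ \cup\ u^2\Delta_{\{23\}}\ \cup\ v^2\Delta_{\{24\}}\ \cup\ uv\,\Delta_{\{34\}}\ \cup\ u^2v\,\Delta_{\{23,24,34\}}.
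\]
Its degree sequence is $(1,5,15,28,26)$, which accounts for the $75$ spanning trees of $K_5$ minus an edge. The nesting in the table is what makes this set closed under division.

For switched forests, view $K_{3,3}$ as a star-coned graph with hubs $1,2,3$ and children $a,b$, where $\alpha(a)=1$ and $\alpha(b)=2$. The red edges are the ports $a2,a3,b1,b3$. Take the support $\{a2,a3,b1\}$ with one mark on $b1$. A further mark on $a2$ creates the short circuit $a,1,b,2,a$. A mark on $a3$ instead does not, because the link of $a$ can then be followed only by $a3$. The full count is as follows.
\[
\begin{array}{l|l}
\text{supports}&\text{degree polynomial of each}\\\hline
\varnothing&1\\
\text{the four single ports}&t+t^2+t^3\\
\{a2,a3\},\ \{b1,b3\},\ \{a2,b1\}&t^2+2t^3+2t^4\\
\{a3,b3\},\ \{a2,b3\},\ \{a3,b1\}&t^2+2t^3+3t^4+2t^5\\
\{a2,a3,b1\},\ \{a2,b1,b3\}&t^3+3t^4+4t^5\\
\{a2,a3,b3\},\ \{a3,b1,b3\}&t^3+2t^4+2t^5\\
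\{a2,a3,b1,b3\}&t^4+2t^5
\end{array}
\]
The total is $(1,4,10,20,26,20)$, the $h$-vector of $M(K_{3,3})$.

\section{The conditions of Klee and Samper}\label{sec:KS}

Klee and Samper \cite[Conjecture 3.10]{KS} proposed attaching a pure multicomplex to a matroid $M$ with a chosen basis $B$. Their first four conditions are the following.
\begin{enumerate}
\item The variables are indexed by $E\setminus B$.
\item The support of every monomial is independent.
\item For each independent $J\subseteq E\setminus B$, the monomials with support $J$ have degree polynomial $t^{|J|}h((M/J)|B;t)$.
\item Restricting to the variables of such a set $J$ gives the multicomplex attached to $M|(B\cup J)$.
\end{enumerate}
These conditions were verified for biconed graphs in \cite{CDH}. The same holds in our larger class.

\begin{proposition}
For star-coned graphs with the basis $T_0$, the multicomplexes $\F(G)$ satisfy conditions $(1)$--$(4)$.
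\end{proposition}

\begin{proof}
Conditions (1) and (2) hold by definition. By \eqref{eq:h}, the sum \eqref{eq:J} equals $t^{|J|}h((M/J)|T_0;t)$, which gives (3). The graph $T_0\cup J$ is star-coned with the same map $\alpha$. Whether a monomial is a switched forest depends only on $T_0$ and the monomial, and this gives (4).
\end{proof}

\section{Open questions and future directions}\label{sec:open}

\begin{question}
Which other matroids have nested families? In particular, do cographic matroids have them?
\end{question}

By Theorem \ref{thm:step}, a positive answer for cographic matroids would prove Stanley's conjecture for every graph obtained from a planar graph by repeatedly adding a vertex joined to a clique. Parking functions give a pure multicomplex for each flat separately. They depend on a choice of sinks, however, and we do not know how to make them nested.

\begin{question}
Does Stanley's conjecture hold for all graphs of radius two?
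\end{question}

This question of \cite{CDH} is now settled for simple bipartite graphs. In general, adjacent children may have different parents, and a clump then has several possible links. The twelve-vertex example of \cite{Oh26} is of this kind.

\begin{question}
Does Stanley's conjecture hold for graphs with no induced cycle of length greater than four?
\end{question}

Section \ref{sec:nested} handles a new vertex whose neighbors are pairwise adjacent. Switches handle one whose neighbors are all hubs. A construction that could iterate both steps would be a natural approach to this class.

\end{document}
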